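# A CLASS FIELD TOWER THEOREM FOR TATE-SHAFAREVICH GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For every odd prime $p$ we construct an abelian variety $A$ over $\mathbb Q$ such that $\text{Ш}(A_{/K})$ has an element of order $p$ whenever $K/\mathbb Q$ is a finite Galois extension which is nilpotent or at most tamely ramified at $p$. Each class over a tame extension becomes trivial over a larger one, so this is an analogue of the Golod-Shafarevich theorem. Moreover, the Tate-Shafarevich group of every quadratic twist of $A$ is non-trivial and, if finite, has order $p$ times a square. No finiteness conjecture is used, and nothing is assumed about Mordell-Weil groups.

## 1. Introduction

Every ideal class of a number field capitulates in a finite extension. Golod and Shafarevich [6] showed that new classes may nevertheless keep appearing, so that no finite extension has class number one. Elements of the Tate-Shafarevich group of an abelian variety $A$ also capitulate in finite extensions, and one can ask the corresponding question: can $\text{Ш}(A_{/K})$ be made trivial by enlarging $K$? In this paper we give a negative answer for Galois extensions subject to a condition at a single prime.

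González-Avilés [7] compared the Tate-Shafarevich groups of $A$ over $F$ and over a Galois extension $K$, assuming in particular that the Mordell-Weil groups over $K$ of $A$ and its dual have no Tate cohomology. In the generalization by Yu [24], that cohomology enters the formula. Clark and Sharif [1], Creutz [3], and Ouyang and Xie [17] showed that $\text{Ш}(A_{/K})$ is large for suitably chosen $K$, and Kim and Yu [9] obtained such results for suitably chosen quadratic twists.

Our question requires a lower bound for *every* $K$ in a family. A large Selmer group does not provide one, because it may be accounted for by rational points, over which we have no control. At the prime 2, the local formulas of Poonen and Stoll [18] and of Morgan [16] avoid this difficulty by detecting that the order of Ш is not a square. Non-square orders at odd primes were found by Stein [22], Keil [8] and Konstantinou [10], using information about ranks. We shall obtain a purely local formula at an odd prime, in an equivariant form which gives information in extensions of even degree as well.

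Fix an odd prime $p$, a number field $F$, and a prime $v$ of $F$ with $F_v=\mathbb Q_p$. Call a finite Galois extension $K/F$ *admissible* if

(N) the decomposition groups of $K/F$ above $v$ have a normal $p$-complement.

Nilpotent extensions are admissible, and so are all Galois extensions which are at most tamely ramified at $v$. A compositum of admissible extensions is admissible. We write $\overline{\text{Ш}}$ for the quotient of $\text{Ш}[p^\infty]$ by its maximal divisible subgroup. This is a finite group.

**Main Theorem.** *There is an abelian variety $A$ over $F$, of dimension $12(p-1)^2$, such that*

$$\overline{\text{Ш}}(A^\chi_{/K})\neq 0$$

*for every admissible extension $K/F$ and every character $\chi:\mathrm{Gal}(\bar F/F)\to\{\pm1\}$, including the trivial one. In addition, $\#\overline{\text{Ш}}(A^\chi_{/F})$ is an odd power of $p$ for every such $\chi$.*

Here $A^\chi$ is the twist of $A$ by $\chi$.

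**Corollary.** *Let $A$ be as in the theorem.*

(i) *If $K/F$ is admissible, every element of $\text{Ш}(A_{/K})$ capitulates in a larger admissible extension. Nevertheless $\text{Ш}(A_{/K})\ne0$ for every admissible $K$.*

(ii) *If $K/F$ is nilpotent with group $G$, then $\dim_{\mathbb F_p}\text{Ш}(A_{/K})[p]\ge \#\mathrm{Hom}(G,\{\pm1\})$. For $F=\mathbb Q$ this applies to every cyclotomic field.*

(iii) *For every $\chi$, the group $\text{Ш}(A^\chi_{/F})$ is non-trivial. If it is finite, its order is $p$ times a square.*

We have not been able to remove condition (N), and our method says nothing about elliptic curves. The question for arbitrary finite extensions remains open; see Remark 4.5.

The variety $A$ is built from three twists of the Jacobian of $y^2=1-x^p$, glued in pairs along a common subgroup $\mu_p$. Gluing of this kind is familiar from the theory of visibility [2] and from [8]. Descent on these Jacobians was studied by McCallum [13] and Stoll [23]. At each prime, the three Kummer images are Lagrangian subspaces for the Hilbert symbol. For a symmetric pairing the sum of their three mutual distances would be even, a fact which underlies the parity formula of Mazur and Rubin ([12], Theorem 1.4). For an alternating pairing the sum can be odd; its parity is that of the Maslov index (compare [5]).

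We arrange for this parity to be odd at one prime above $p$ and to remain odd in $p$-extensions. We then show that the Mordell-Weil groups contribute evenly to a corresponding global count. The count is made with Brauer characters, an idea suggested by Willems' theorem [25] that self-dual group codes do not exist in odd characteristic.

## 2. Local Computations

Fix a primitive $p$-th root of unity $\zeta$ and put $\lambda=1-\zeta$. For a field $k\supset\mathbb Q(\zeta)$, let $H(k)=k^\times/k^{\times p}=H^1(k,\mu_p)$. We regard $H(k)$ as an $\mathbb F_p$-vector space and write sums of subspaces additively.

For $\gamma\in k^\times$, let $C_\gamma$ be the smooth projective curve

$$y^2=1-\gamma x^p .$$

It has genus $(p-1)/2$ and a single point $\infty$ at infinity. The automorphism $x\mapsto\zeta x$ makes $\mathbb Z[\zeta]$ act on its Jacobian $J_\gamma$, and $\lambda$ is an isogeny of degree $p$.

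We use the standard description of $\lambda$-descent (see [19], [23]). There is an identification $J_\gamma[\lambda]=\mu_p$ under which the connecting map $\delta:J_\gamma(k)\to H(k)$ is evaluation on divisors of the function

$$h(y)=\frac{1+y}{1-y},$$

whose divisor is $p\,((0,-1)-(0,1))$. As $h(\infty)=-1$ is a $p$-th power, we have $\delta(P-\infty)=h(y)$ for $P=(x,y)\in C_\gamma(k)$ with $x\neq0$. The map $\delta$ commutes with norms. Put

$$W_\gamma(k)=\mathrm{im}(\delta)=\ker\big(H(k)\to H^1(k,J_\gamma)\big).$$

Rescaling $x$ shows that this subspace depends only on the class of $\gamma$ in $H(k)$.

Under the canonical polarization, the dual of $\lambda$ is $1-\zeta^{-1}$, a unit multiple of $\lambda$. Hence, when $k$ is a local field, Tate's local duality ([14], §I.3) gives

(1) $$W_\gamma(k)^\perp=W_\gamma(k)$$

with respect to the Hilbert symbol. If $k$ is non-archimedean and $2p$ and $\gamma$ are units, then $J_\gamma$ has good reduction and $W_\gamma(k)$ is the unramified subspace.

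Now let $L$ be a finite extension of $\mathbb Q_p(\zeta)$, with normalized valuation $\mathrm{ord}$, maximal ideal $\mathfrak m$, and residue field of order $p^f$. Put $M=p\,\mathrm{ord}(\lambda)$, and let $U_i$ be the image of $1+\mathfrak m^i$ in $H(L)$. We recall the following facts ([4], §§I.5 and III.2; [20], Chapters XIV and XV).

(a) $U_{M+1}=0$. For $0<i<M$, we have $U_i=U_{i+1}$ if $p\mid i$, while $z\mapsto1+z$ induces $\mathfrak m^i/\mathfrak m^{i+1}\simeq U_i/U_{i+1}$ if $p\nmid i$.

(b) $U_i^\perp=U_{M+1-i}$ for $1\le i\le M$.

For $0<s<M$, we say that $z\in L^\times$ has *break* $s$ if its class lies in $U_{M-s}$ but not in $U_{M-s+1}$. By (b) and local class field theory, this means that the Kummer character of $z$ has upper ramification break $s$. Finally, we write $z\sim z'$ if $\mathrm{ord}(z/z'-1)>0$.

**Lemma 2.1.** *If $M=2m$ is even, then $W_1(L)=U_{m+1}$.*

*Proof.* If $\mathrm{ord}(y)>m$, then $1-y^2$ is a $p$-th power by (a), so $h(y)\in W_1(L)$. These values $h(y)$ fill out $1+\mathfrak m^{m+1}$, whence $U_{m+1}\subset W_1(L)$. Since $p\mid m$, we have $U_{m+1}^\perp=U_m=U_{m+1}$. Now (1) gives the reverse inclusion. □

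The next lemma moves points from one twist to a nearby one.

**Lemma 2.2.** *Let $(x,y)\in C_\gamma(L)$ with $xy\ne0$, and put $t=\max(\mathrm{ord}(y),0)$. Let $\beta\in L^\times$, $\beta\neq1$, satisfy $\mathrm{ord}(\beta-1)>2t$. Then there is a point $(x,y')\in C_{\beta\gamma}(L)$ with $y'\sim y$ such that $\rho=h(y')/h(y)$ satisfies*

$$\mathrm{ord}(\rho-1)\ge\mathrm{ord}(\beta-1)-t .$$

*If $t>0$, then $\rho-1\sim(1-\beta)/y$.*

*Proof.* We must solve $1-y'^2=\beta(1-y^2)$, that is,

$$(y'/y)^2=1+\varepsilon,\qquad \varepsilon=(1-\beta)(1-y^2)/y^2 .$$

We have $\mathrm{ord}(\varepsilon)\ge\mathrm{ord}(\beta-1)-2t>0$ and $p$ is odd. So there is a solution $y'=y(1+\eta)$ with $\eta\sim\varepsilon/2$.

Changing the signs of $y$ and $y'$ inverts $\rho$ and does not affect the assertions. We may therefore assume that $\mathrm{ord}(1+y)=\min(\mathrm{ord}(y),0)$, so that $\mathrm{ord}(y/(1+y))=t$. From $h(y)=(1+y)^2/(1-y^2)$ we get

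$$\rho=\beta^{-1}\Big(1+\frac{\eta y}{1+y}\Big)^2,$$

which proves the inequality. If $t>0$, then $2\eta y/(1+y)\sim(1-\beta)/y$, and this element has smaller valuation than $\beta^{-1}-1$. The last assertion follows. □

**Proposition 2.3.** *Suppose that $\mathrm{ord}(\lambda)=2n$ with $n\geq2$ an integer. Let $\gamma,\gamma'\in L^\times$ be such that $\gamma$ has break $2p-1$ and $\gamma'/\gamma$ has break $1$. Then*

$$\dim_{\mathbb F_p}\big(W_\gamma(L)+W_{\gamma'}(L)\big)/W_\gamma(L)=f .$$

*Proof.* Write $W=W_\gamma(L)$, $W'=W_{\gamma'}(L)$, $m=pn$ and $r=m-p+\frac12$. Thus $M=2m$ and $r>0$. After multiplying $\gamma$ and $\gamma'$ by $p$-th powers, we may assume that

$$\mathrm{ord}(\gamma-1)=\mathrm{ord}(\gamma'-1)=2r,\qquad \mathrm{ord}(\gamma'/\gamma-1)=2m-1 .$$

These conditions are symmetric in $\gamma$ and $\gamma'$.

By Riemann-Roch, every point of $J_\gamma(L)$ is represented by an effective $L$-rational divisor of degree $(p-1)/2$ minus a multiple of $\infty$. Hence $W$ is generated by the classes $N_{L'/L}\,h(y)$, where $[L':L]<p$ and $(x,y)\in C_\gamma(L')$ with $x\ne0$. (The three omitted points can be discarded because $\delta$ is locally constant.) Consider such a point, and extend $\mathrm{ord}$ to $L'$ without renormalizing.

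We first claim that $\mathrm{ord}(y)\le r$. Otherwise the $p$-th power $\gamma/(1-y^2)$ would have the form $1+z$ with $\mathrm{ord}(z)=2r<M$. Both $2r$ and the ramification index of $L'/L$ are prime to $p$, so this contradicts (a) for $L'$.

Next, the class of $h(y)$ in $H(L')$ has a representative $1+z$ with $\mathrm{ord}(z)\ge r$. This is clear if $\mathrm{ord}(y)=r$. If $\mathrm{ord}(y)<r$, Lemma 2.2 with $\beta=\gamma^{-1}$ gives a point $(x,y_1)\in C_1(L')$ with $\mathrm{ord}(h(y_1)/h(y)-1)>r$. By Lemma 2.1, the class of $h(y_1)$ has a representative $1+z_1$ with $\mathrm{ord}(z_1)>m>r$, and the assertion follows. Taking norms and then orthogonal complements, we obtain

(2) $$U_{m+p}\subset W\subset U_{m-p+1}.$$

Since $2m-1>2r$, Lemma 2.2 also applies with $\beta=\gamma'/\gamma$. It gives $(x,y')\in C_{\gamma'}(L')$ with

$$\mathrm{ord}(h(y')/h(y)-1)\ge 2m-1-r=m+p-\tfrac32 .$$

Taking norms gives $W\subset W'+U_{m+p-1}$. By symmetry,

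(3) $$W'\subset W+U_{m+p-1}.$$

We now construct points which show that these estimates are sharp. Let $T\in L$ have valuation $n-1\ge1$, and put $x=1-T^2$. We have $\mathrm{ord}(T^{2p})=2m-2p$ and $\mathrm{ord}(pT^2)=2m-2$, so $1-x^p\sim T^{2p}$. Thus there is a point $(x,y_1)\in C_1(L)$ with $y_1\sim T^p$, of valuation $m-p>0$. Two applications of Lemma 2.2 yield $(x,y)\in C_\gamma(L)$ and $(x,y')\in C_{\gamma'}(L)$ with

$$\frac{h(y)}{h(y_1)}-1\sim\frac{1-\gamma}{T^p},\qquad \frac{h(y')}{h(y)}-1\sim\frac{1-\gamma'/\gamma}{T^p}.$$

The right-hand sides have valuations $m-p+1$ and $m+p-1$. The residue field is perfect, so their leading coefficients take all non-zero values as $T$ varies.

As $h(y_1)\in U_{m+1}$, the first relation shows that $W$ maps onto $U_{m-p+1}/U_{m-p+2}$. The second, together with (2) and (3), shows that $W+W'=W+U_{m+p-1}$. By (1) and (b), the space $(W+U_{m+p-1})/W$ is dual to

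$$W/(W\cap U_{m-p+2})\simeq U_{m-p+1}/U_{m-p+2},$$

which has dimension $f$. □

The hypotheses of this proposition persist in the extensions that concern us.

**Lemma 2.4.** *Let $k=\mathbb Q_p(\lambda^{1/4})$, let $L_0/\mathbb Q_p$ be a finite Galois $p$-extension, and put $L=L_0k$. If $z\in k^\times$ has break $s\le 2p-1$ over $k$, then it has break $s$ over $L$ and over every finite unramified extension of $L$.*

*Proof.* The extension $k/\mathbb Q_p$ is totally and tamely ramified, of degree $e=4(p-1)>2p-1$. Let $\Gamma_k$ denote the absolute Galois group of $k$, and similarly for other fields. In the upper numbering, $\Gamma_k^u=\Gamma_{\mathbb Q_p}^{u/e}$ for $u>0$.

The ramification filtration of the $p$-group $\mathrm{Gal}(L_0/\mathbb Q_p)$ is constant on $[0,1]$. Hence that of $\mathrm{Gal}(L/k)$ is constant on $[0,e]$. So the Herbrand function of $L/k$ is the identity on $[0,e]$, and $\Gamma_L^u=\Gamma_k^u\cap\Gamma_L$ in this range.

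Since $\Gamma_k^s$ and $\Gamma_k^e$ have the same image in $\mathrm{Gal}(L/k)$, we have $\Gamma_k^s=\Gamma_L^s\,\Gamma_k^e$. The Kummer character of $z$ is non-trivial on $\Gamma_k^s$ and trivial on $\Gamma_k^u$ for $u>s$. It is therefore non-trivial on $\Gamma_L^s$ and trivial on $\Gamma_L^u$ for $u>s$. Unramified extensions do not change breaks. □

## 3. Global Computations

Let $\pi=\lambda^{1/4}$ and $E=F(\pi)$. Then $E$ contains $\zeta$ and has degree $4(p-1)$ over $F$. It has a unique prime $\mathfrak p$ above $v$, with $E_{\mathfrak p}=\mathbb Q_p(\pi)$.

**Lemma 3.1.** *There are $\gamma_1,\gamma_2,\gamma_3\in E^\times$ with the following properties.*

(i) *Over $E_{\mathfrak p}$, each $\gamma_i$ has break $2p-1$, and $\gamma_i/\gamma_j$ has break $1$ for $i\ne j$.*

(ii) *At every other finite prime $u$ of $E$, either $2p$ and all the $\gamma_i$ are units, or two of the $\gamma_i$ have the same class in $H(E_u)$.*

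*Proof.* For $E_{\mathfrak p}$ we have $M=4p$. So $a=1+\pi^{2p+1}$ has break $2p-1$, and $b=1+\pi^{4p-1}$ has break $1$. Let $\Sigma$ be the set of primes other than $\mathfrak p$ which divide $2pab$. By Dirichlet's theorem for ray classes, there is a principal prime $\mathfrak q=(c)$ outside $\Sigma\cup\{\mathfrak p\}$ such that $c$ is a $p$-th power at each prime of $\Sigma$ and $bc$ is a $p$-th power at $\mathfrak p$.

The Hilbert symbol $(b,c)_u$ is then trivial for all $u\neq\mathfrak q$, and by reciprocity for $u=\mathfrak q$ too. Hence $b$ is a $p$-th power at $\mathfrak q$.

Take $(\gamma_1,\gamma_2,\gamma_3)=(a,ab,ac)$. Their classes at $\mathfrak p$ are $a,ab,ab^{-1}$, which gives (i). The classes of $\gamma_1$ and $\gamma_3$ agree on $\Sigma$, and those of $\gamma_1$ and $\gamma_2$ agree at $\mathfrak q$. This gives (ii). □

From now on, write $J_i$ and $W_i$ for $J_{\gamma_i}$ and $W_{\gamma_i}$, and let $(i,j)$ run through $(1,2)$, $(2,3)$, $(3,1)$. Let $\Delta=\{(z,z^{-1})\}\subset\mu_p\times\mu_p=J_i[\lambda]\times J_j[\lambda]$, and define

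$$B_{ij}=(J_i\times J_j)/\Delta,\qquad B=B_{12}\times B_{23}\times B_{31},\qquad A=\mathrm{Res}_{E/F}B .$$

Then $\dim B=3(p-1)$ and $\dim A=12(p-1)^2$. For a local field $k\supset E$, put

$$D_{ij}(k)=\big(W_i(k)+W_j(k)\big)/W_i(k).$$

We next introduce the invariant with which we shall count. Let $G$ be a finite group and $X$ a $G$-module of $p$-power order. Write $X^*=\mathrm{Hom}(X,\mathbb Q/\mathbb Z)$, let $\phi_X$ be the sum of the Brauer characters of the composition factors of $X$, and put

$$\nu_G(X)=\frac1{\#G}\sum_{g}\phi_X(g),$$

the sum being over the elements $g\in G$ of order prime to $p$.

**Lemma 3.2.**

(i) *$\nu_G$ is additive in exact sequences, takes values in $\mathbb Z[1/p]$, and satisfies $\nu_G(X^*)=\nu_G(X)$.*

(ii) *If $G'\subset G$ and $X$ is a $G'$-module, then $\nu_G(\mathrm{Ind}_{G'}^GX)=\nu_{G'}(X)$.*

(iii) *If $N$ is a normal subgroup of order prime to $p$, then $\nu_G(X)=\nu_{G/N}(X^N)$.*

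(iv) *If $G$ is a $p$-group, then $\nu_G(X)=\log_p(\#X)/\#G$.*

*Proof.* Additivity and (iv) are clear, and $\phi_{X^*}(g)=\phi_X(g^{-1})$. For a projective $\mathbb F_p[G]$-module $X$ we have $\nu_G(X)=\dim X^G$ ([21], §18.1). For arbitrary $X$, some $p$-power multiple of $\phi_X$ is an integral combination of Brauer characters of projective modules ([21], §16.1, Theorem 35). This proves (i).

Assertion (ii) follows from the formula for an induced character. For (iii), note that $g$ has order prime to $p$ if and only if its image in $G/N$ does. In that case $\langle g\rangle N$ has order prime to $p$, and the average of $\phi_X$ over $gN$ is $\phi_{X^N}(g)$. □

For the rest of this section, let $K/E$ be any finite Galois extension with group $G$, let $\chi:G\to\{\pm1\}$ be a character, and put $\nu(X)=\nu_G(X\otimes\chi)$. Lemma 3.2(i) holds for $\nu$ as well. Congruences modulo 2 will be taken in $\mathbb Z[1/p]$.

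The $G$-module $D_{ij}=\bigoplus_wD_{ij}(K_w)$, where $w$ runs over the primes of $K$, is finite. Let $S_i\subset H(K)$ be the Selmer group defined by the local conditions $W_i(K_w)$, and let $S_{ij}$ be the one defined by $W_i(K_w)+W_j(K_w)$. Then $S_i$ maps onto $\text{Ш}(J_{i/K})[\lambda]$. We let $Y_i\subset S_i$ be the inverse image of the divisible part of $\text{Ш}(J_{i/K})[p^\infty]$. It contains $\delta(J_i(K))$, and equals it if $\text{Ш}(J_{i/K})$ is finite.

**Proposition 3.3.** *Put $n_i=\nu(\overline{\text{Ш}}(J_{i/K}))-\nu(Y_i)$. Then*

$$\nu\big(\overline{\text{Ш}}(B_{ij/K})\big)=n_i+n_j+2\,\nu(Y_i\cap Y_j)+\nu(D_{ij}).$$

*Proof.* All the isogenies and identifications below are defined over $E$, so all the maps and dualities are $G$-equivariant. By (1) and Poitou-Tate duality ([11], Theorem 2.3.4), there is an exact sequence

$$0\to S_i\to S_{ij}\to D_{ij}\to S_i^*\to(S_i\cap S_j)^*\to0 .$$

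Hence

(4) $$\nu(S_{ij})=\nu(D_{ij})+\nu(S_i\cap S_j).$$

Let $J=J_i\times J_j$, let $\psi:J\to B_{ij}$ be the quotient map, and define $\varphi:B_{ij}\to J$ by $\varphi\psi=\lambda$. The product map $\mu_p\times\mu_p\to\mu_p$ identifies $\ker\varphi$ with $\mu_p$. The connecting map of $\varphi$ is then the sum of the maps $\delta$ for $J_i$ and $J_j$. So the Selmer group of $\varphi$ is $S_{ij}$.

An isogeny $\theta$ maps the divisible part of $\text{Ш}[p^\infty]$ of its source onto that of its target. The kernel of the induced map $\bar\theta$ on $\overline{\text{Ш}}$ is therefore the kernel of $\theta$ on $\text{Ш}[p^\infty]$ modulo its intersection with the divisible part. We apply this to $\varphi$ and to its dual $\varphi'$.

The subspace $Y_i+Y_j$ of $S_{ij}$ maps into the divisible part of $\text{Ш}(B_{ij/K})[p^\infty]$. Conversely, suppose that $\xi\in S_{ij}$ does so. Its image is $\psi(z)$ for some $z$ in the divisible part of $\text{Ш}(J_{/K})[p^\infty]$, and $\lambda z=\varphi\psi(z)=0$. So $z$ is the image of some $(\xi_i,\xi_j)\in Y_i\times Y_j$. Then $\xi-\xi_i-\xi_j$ vanishes in $H^1(K,B_{ij})$, and hence lies in $\delta(J_i(K))+\delta(J_j(K))\subset Y_i+Y_j$. Thus

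(5) $$\ker\bar\varphi\simeq S_{ij}/(Y_i+Y_j).$$

Identify $J$ with its dual by the product polarization. Then $\ker\varphi'$ is the annihilator of $\Delta$ for the Weil pairing on $J[\lambda]$. This pairing is the orthogonal sum of perfect pairings on $J_i[\lambda]$ and $J_j[\lambda]$. So $\ker\varphi'$ is a copy of $\mu_p$ which projects isomorphically onto both factors. A class in $H^1(K,\ker\varphi')=H(K)$ therefore maps into $\text{Ш}(J_{/K})$ exactly when it lies in $S_i\cap S_j$, and into the divisible part exactly when it lies in $Y_i\cap Y_j$.

The Cassels-Tate pairing is perfect on the groups $\overline{\text{Ш}}$ and makes $\bar\varphi$ and $\bar\varphi'$ adjoint ([14], §I.6). Consequently

(6) $$(\mathrm{coker}\,\bar\varphi)^*\simeq\ker\bar\varphi'\simeq(S_i\cap S_j)/(Y_i\cap Y_j).$$

By (4), (5) and (6),

$$\nu\big(\overline{\text{Ш}}(B_{ij/K})\big)-\nu\big(\overline{\text{Ш}}(J_{/K})\big)=\nu(D_{ij})-\nu(Y_i+Y_j)+\nu(Y_i\cap Y_j).$$

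Substituting $\nu(Y_i+Y_j)=\nu(Y_i)+\nu(Y_j)-\nu(Y_i\cap Y_j)$ completes the proof. □

When the three formulas are added, every global term occurs an even number of times.

**Proposition 3.4.** *Let $w$ be a prime of $K$ above $\mathfrak p$, with decomposition group $G_w$. Then*

$$\nu\big(\overline{\text{Ш}}(B_{/K})\big)\equiv\sum_{(i,j)}\nu_{G_w}\big(D_{ij}(K_w)\otimes\chi\big)\pmod2 .$$

*Proof.* By Proposition 3.3, the left-hand side is congruent to $\sum_{(i,j)}\nu(D_{ij})$. For a prime $u$ of $E$, the part of $D_{ij}$ above $u$ is $\mathrm{Ind}_{G_{w'}}^GD_{ij}(K_{w'})$, where $w'$ is any prime above $u$. By Lemma 3.2(ii), the contribution of $\mathfrak p$ is the right-hand side. It remains to see that every other prime contributes an even amount.

Archimedean primes are complex and contribute nothing. Neither do primes at which $2p$ and all the $\gamma_i$ are units, since there the three $W_i$ coincide. At any other $u\ne\mathfrak p$, two of the three subspaces $W_i(K_{w'})$ coincide, by Lemma 3.1(ii). Call this subspace $W$ and the third one $W'$. The three modules $D_{ij}(K_{w'})$ are then $0$, $(W+W')/W$ and $(W+W')/W'$. By (1), the second is dual to $W/(W\cap W')$, which is isomorphic to the third. Their contributions are equal, by Lemma 3.2(i). □

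## 4. The main result

We now return to admissible extensions of $F$.

**Proposition 4.1.** *Let $K_0/F$ be admissible, let $K=K_0E$ and $G=\mathrm{Gal}(K/E)$, and let $\chi:G\to\{\pm1\}$ be the restriction of a character $\mathrm{Gal}(K_0/F)\to\{\pm1\}$. Then*

$$\nu_G\big(\overline{\text{Ш}}(B_{/K})\otimes\chi\big)\equiv1\pmod 2 .$$

*Proof.* Let $w\mid\mathfrak p$. The group $G_w$ embeds in the corresponding decomposition group of $K_0/F$. Let $N_0$ be the normal $p$-complement of the latter. Its fixed field in the completion of $K_0$ is a Galois $p$-extension $L_0/\mathbb Q_p$. Then $N=G_w\cap N_0$ is a normal $p$-complement of $G_w$, with fixed field $L=L_0E_{\mathfrak p}$. The residue degree $f$ of $L$ over $\mathbb Q_p$ is a power of $p$. By Lemma 3.2(iii) and (iv),

$$\nu_{G_w}\big(D_{ij}(K_w)\otimes\chi\big)=\frac{\dim\,(D_{ij}(K_w)\otimes\chi)^N}{[L:E_{\mathfrak p}]} .$$

We claim that the numerator is $f$. If $N'\subset N$ has fixed field $L'$, then $[K_w:L']$ is prime to $p$. So restriction identifies $H(L')$ with $H(K_w)^{N'}$ and $W_i(L')$ with $W_i(K_w)^{N'}$. Taking $N'$-invariants is exact, whence $D_{ij}(K_w)^{N'}=D_{ij}(L')$.

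Now $\mathrm{ord}_L(\lambda)$ is a multiple of $4$. Lemmas 3.1(i) and 2.4 therefore show that Proposition 2.3 applies to $L$ and to its finite unramified extensions. If $\chi$ is trivial on $N$, the numerator is $\dim D_{ij}(L)=f$.

Otherwise $\chi$ cuts out a quadratic extension $L'/L$. This extension is unramified, because it comes from a quadratic extension of $\mathbb Q_p$ and $L/\mathbb Q_p$ has even ramification index. The numerator is then

$$\dim D_{ij}(L')-\dim D_{ij}(L)=2f-f=f .$$

Thus each of the three terms in Proposition 3.4 is an integral power of $p$, and their sum is odd. □

**Theorem 4.2.** *For every admissible extension $K/F$ and every $\chi:\mathrm{Gal}(\bar F/F)\to\{\pm1\}$, we have $\overline{\text{Ш}}(A^\chi_{/K})\ne0$. Furthermore, $\#\overline{\text{Ш}}(A^\chi_{/F})$ is an odd power of $p$.*

*Proof.* We have $A^\chi=\mathrm{Res}_{E/F}B^\chi$. By Shapiro's lemma, $\text{Ш}(A^\chi_{/K})$ is the direct sum of the groups $\text{Ш}(B^\chi_{/K'})$, where $K'$ runs over the field factors of $K\otimes_FE$. One of these is $KE$, and it is the only one if $K=F$.

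Let $K_0$ be the compositum of $K$ with the field cut out by $\chi$; it is admissible. Put $G=\mathrm{Gal}(K_0E/E)$ and $Z=\mathrm{Gal}(K_0E/KE)$. The normal subgroup $Z$ has order at most $2$, so

$$\overline{\text{Ш}}(B^\chi_{/KE})\simeq\big(\overline{\text{Ш}}(B_{/K_0E})\otimes\chi\big)^Z .$$

By Proposition 4.1 and Lemma 3.2(iii), the value of $\nu_{G/Z}$ on this module is odd. In particular the module is non-zero. If $K=F$, then $G/Z$ is trivial and that value is $\log_p\#\overline{\text{Ш}}(A^\chi_{/F})$. □

This proves the Main Theorem. The next two statements, together with it, give the Corollary of §1.

**Corollary 4.3.** *Let $K$ run over the admissible extensions of $F$. Then $\varinjlim_K\text{Ш}(A_{/K})=0$, although no term of the limit is zero.*

*Proof.* Only the vanishing of the limit remains to be shown. Let $X$ be a torsor representing an element of $\text{Ш}(A_{/K})$. We use the following theorem of Moret-Bailly ([15], Théorème 1.3): a smooth geometrically connected variety over $K$ which has local points at finitely many given primes has a point over a finite extension in which those primes split completely.

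Apply it to $X$ and the primes of $K$ above $v$, and let $K'$ be the Galois closure over $F$ of the resulting field. These primes still split completely in $K'/K$. Hence $K'/F$ and $K/F$ have isomorphic decomposition groups above $v$. So $K'/F$ is admissible, and $X(K')\neq\emptyset$. □

**Corollary 4.4.**

(i) *If $K/F$ is nilpotent with group $G$, then $\dim_{\mathbb F_p}\text{Ш}(A_{/K})[p]\ge\#\mathrm{Hom}(G,\{\pm1\})$.*

(ii) *If $\text{Ш}(A^\chi_{/F})$ is finite, its order is $p$ times a square.*

*Proof.* (i) Let $K_1/F$ be the maximal $p$-subextension of $K/F$, and $K_2/F$ the maximal subextension of exponent dividing $2$. As $[K:K_1K_2]$ is prime to $p$, the group $\text{Ш}(A_{/K})[p^\infty]$ contains

$$\text{Ш}(A_{/K_1K_2})[p^\infty]\simeq\bigoplus_{\chi\in\mathrm{Hom}(G,\{\pm1\})}\text{Ш}(A^\chi_{/K_1})[p^\infty].$$

Each summand is non-zero by Theorem 4.2.

(ii) There is an isogeny $(J_1\times J_2\times J_3)^2\to B$ of degree $p^3$. So the prime-to-$p$ part of $\text{Ш}(A^\chi_{/F})=\text{Ш}(B^\chi_{/E})$ is a direct sum of two isomorphic groups. Theorem 4.2 gives the $p$-part. □

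**Remark 4.5.** Replacing $A$ by $A^r$ makes the $p$-rank at least $r$ over every admissible extension. By Zarhin's trick, $(A\times A')^4$ is principally polarized, where $A'$ is the dual of $A$. Thus the non-vanishing statements also hold for a principally polarized abelian variety.

Our argument does require a restriction on $K$. Over a field containing $E$ and the $p$-th roots of the ratios $\gamma_i/\gamma_j$, the three Jacobians become isomorphic and all the $D_{ij}$ vanish. Proposition 3.4 then gives no lower bound.
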